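\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sJ}{\mathscr J}
\newcommand{\cE}{\mathcal E}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfy}{\mathsf y}
\newcommand{\sfz}{\mathsf z}

\begin{document}

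\title[Optimal Markovian reduction of multiscale SPDEs]{Optimal orders of Markovian reduction for multiscale SPDEs driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a closed Markov equation can describe the slow component of a multiscale stochastic partial differential equation driven by $\alpha$-stable processes, $\alpha\in(1,2)$. The averaged equation has strong order $1-1/\alpha$, and its weak order can be as low as $\alpha-1$. From the jumps of the solution of the Poisson equation we construct an autonomous equation which has strong order $1/2$ and every weak order below $\alpha$. Both exponents are optimal. For every system satisfying explicit nondegeneracy conditions, no reduced equation with uniformly Lipschitz coefficients has strong order above $1/2$, and no Markov semigroup with uniform moment or regularity bounds has weak order above $\alpha$. The strong order and its optimality need only Lipschitz coefficients. The weak results cover reaction-diffusion systems in dimension at most three.
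\end{abstract}

\maketitle

\section{Introduction}

Models in climate science, chemistry and biology often couple variables that evolve on very different time scales. Usually only the slow variables are of interest, and one would like to have a closed equation for them alone. The classical way to obtain one is the averaging principle, developed by Bogoliubov and Mitropolsky \cite{BM} for deterministic equations and by Khasminskii \cite{K} for diffusions. For stochastic partial differential equations (SPDEs) with Wiener noise, see \cite{CF} for the principle and \cite{B1,B2} for its orders of convergence.

We study the following system on a Hilbert space $H$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=[AX^\ep_t+B(X^\ep_t,Y^\ep_t)]\,dt+dL_t,& X^\ep_0&=x,\\
dY^\ep_t&=\ep^{-1}[AY^\ep_t+F(X^\ep_t,Y^\ep_t)]\,dt+\ep^{-1/\alpha}dZ_t,& Y^\ep_0&=y.
\end{aligned}\right.
\end{equation}
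Here $\ep>0$ is small, $A$ is negative and selfadjoint, and $L,Z$ are independent cylindrical $\alpha$-stable processes with $\alpha\in(1,2)$.

Bao, Yin and Yuan \cite{BYY} proved the averaging principle for such systems. Sun and Xie \cite{SX}, following the finite dimensional work \cite{SXX}, obtained the strong order $1-1/\alpha$ and, for bounded $B$, every weak order below $1$. Later papers treat time dependent coefficients \cite{LSWX}, multiplicative noise \cite{YY} and fluctuation limits \cite{ZLW}. The strong order $1-1/\alpha$ of the averaged equation cannot be improved in general, and for unbounded $B$ its weak order can be $\alpha-1$ (Remark \ref{R:ex}). Both exponents vanish as $\alpha\downarrow1$. For $\alpha=1.2$ and $\ep=10^{-6}$, the factor $\ep^{1-1/\alpha}$ is still $0.1$.

These are the limitations of one particular reduced equation. Our aim is to find out how accurate \emph{any} closed Markov description of $X^\ep$ can be, and to construct one with the best orders. First, we add a jump term to the averaged equation and prove, for Lipschitz coefficients, that its solution satisfies
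\[
\sup_{t\le T}\big(\EE|X^\ep_t-\check X^\ep_t|^p\big)^{1/p}\le C\ep^{1/2},\qquad 1<p<\alpha .
\]
Secondly, for smooth data we refine this equation so that, in addition,
\[
\sup_{t\le T}\big|\EE\phi(X^\ep_t)-\EE\phi(\tilde X^\ep_t)\big|\le C\ep^{q}\qquad\text{for every }q<\alpha
\]
when the fast variable starts in equilibrium. The drift $B$ need not be bounded. Thirdly, we prove that no other choice of reduced model, within large natural classes, improves the exponents $1/2$ and $\alpha$. These lower bounds hold for each nondegenerate system, and not just in the worst case.

The idea of adding a small noise to the averaged equation is due to Hasselmann \cite{Ha}. For Gaussian fluctuations it was justified by Bakhtin and Kifer \cite{BK}; see also \cite{WR}, and \cite{WG} for Edgeworth corrections. The closest work for stable noise is that of Thompson, Kuske and Monahan \cite{TKM}, who derived such corrections for finite dimensional systems that are linear in the fast variable, and tested them numerically. Here the coupling is nonlinear in both directions and the dimension is infinite. We know of no earlier determination of the optimal orders over all reduced models for stable noise, even in dimension one.

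As in \cite{PV,B2,SX}, the main tool is the Poisson equation. The two exponents arise as follows. A jump $z$ of the fast noise displaces the slow variable by an amount of order $\ep|z|$, which has infinite variance. This displacement differs much from its equilibrium mean only if the jump and the current fast state are \emph{both} large. The difference therefore has finite variance, which gives the order $1/2$. A closed equation cannot reproduce the difference, because it does not know the fast state. As for the weak order, during a time $t\ll\ep$ the slow variable moves with an almost constant, heavy tailed velocity. This changes expectations by about $t^\alpha$, and a semigroup cannot produce an effect that is superlinear in $t$.

Section 2 contains the assumptions and the results. Section 3 deals with the frozen equation and the Poisson equation. The strong and the weak results are proved in Sections 4 and 5. The appendix collects a priori estimates and the properties of the reduced equation. Throughout, $\ep$ is sufficiently small, and $C$ denotes constants that do not depend on $\ep$.

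\section{Notations and main results}

\subsection{Notations and assumptions}

Let $H$ be a separable Hilbert space, possibly finite dimensional, with norm $|\cdot|$ and an orthonormal basis $\{e_k\}$ such that $Ae_k=-\lambda_ke_k$, $0<\lambda_1\le\lambda_2\le\cdots$. For $s\ge0$ let $H^s$ be the domain of $(-A)^{s/2}$, with norm $|x|_s=|(-A)^{s/2}x|$. Then
\begin{equation}\label{smooth}
|e^{tA}x|_s\le Ct^{-s/2}|x|,\qquad |(e^{sA}-I)e^{tA}x|\le \min(1,s/t)|x| .
\end{equation}
The noises are $L_t=\sum_k\beta_kL^k_te_k$ and $Z_t=\sum_k\gamma_kZ^k_te_k$, where $\beta_k,\gamma_k\ge0$ and the $L^k,Z^k$ are independent L\'evy processes with characteristic function $e^{-t|\xi|^\alpha}$. We extend $Z$ to negative times. The pair $(L,Z)$ has independent increments relative to a filtration $(\sF_t)_{t\in\RR}$.

We write $\|\cdot\|_{L^p}$ for the norm of $L^p(\Omega)$, and $\|\xi\|_{L^{\alpha,\infty}}=\sup_{r>0}r\,\PP(|\xi|>r)^{1/\alpha}$. The latter is equivalent to a norm, and it dominates a multiple of $\|\xi\|_{L^p}$ for $p<\alpha$. A map between Banach spaces is called \emph{regular} if it is smooth and each of its Fr\'echet derivatives of order at least one is bounded.

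\medskip\noindent\textbf{A1.} \emph{The maps $B,F:H\times H\to H$ are Lipschitz continuous. The Lipschitz constant of $F$ in $y$ is $L_F$.}

\medskip\noindent\textbf{A2.} \emph{$L_F<\lambda_1$ and $\sum_k(\beta_k^\alpha+\gamma_k^\alpha)<\infty$.}

\medskip
The next assumption is used only for the weak order.

\medskip\noindent\textbf{A3.} \emph{There are $\kappa\in[0,2)$, $\lambda>0$ and a separable Banach space $(E,\|\cdot\|)$, with continuous embeddings $H^\kappa\subset E\subset H$, such that:}
\begin{enumerate}
\item[(i)] \emph{$e^{tA}$ is a strongly continuous analytic semigroup on $E$, and $\|e^{tA}\|\le e^{-\lambda t}$;}
\item[(ii)] \emph{$B$ and $F$ are regular from $E\times E$ to $E$, and $\sup\|D_yF\|<\lambda$;}
\item[(iii)] \emph{$\sum_k\beta_k^\alpha\lambda_k^{\alpha(1+\kappa/2)}<\infty$ and $\sum_k\gamma_k^\alpha\lambda_k^{\alpha\kappa/2}<\infty$.}
\end{enumerate}

Under A3, $\sD\supset H^{2+\kappa}$ denotes the domain of $A$ in $E$. The space $C^4_b(E)$ consists of the bounded real functions with four bounded continuous derivatives, and has the norm $\|\cdot\|_{C^4}$.

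\begin{remark}
By A2, $L$ and $Z$ are L\'evy processes in $H$, and their L\'evy measures $\nu_1,\nu_2$ satisfy $\nu_i(|z|>r)=C_ir^{-\alpha}$. Under A3 the same is true in $H^{2+\kappa}$ and $H^\kappa$, respectively. The stochastic convolutions are c\`adl\`ag, so \eqref{sys} has a unique mild solution in $H$, and in $E$ under A3. We denote by $N_1$ and $N_2$ the jump measures of $L$ and $\ep^{-1/\alpha}Z$. Their intensities are $dt\,\nu_1(dz)$ and $\ep^{-1}dt\,\nu_2(dz)$. A tilde on a random measure indicates compensation.
\end{remark}

\begin{remark}
Let $H=L^2((0,1)^d)$ with $d\le3$, and let $B,F$ be the Nemytskii operators of regular functions $\mathfrak b,\mathfrak f:\RR^2\to\RR$ with $\sup|\partial_y\mathfrak f|<\lambda_1$. If $A=\Delta-\lambda_1$ with periodic or Neumann conditions, then A3(i)--(ii) hold in the space of continuous functions, with $\kappa\in(d/2,2)$. For the Dirichlet Laplacian they hold in the space of continuous functions vanishing on the boundary, provided $\mathfrak b(0,0)=\mathfrak f(0,0)=0$. In that case one uses the norm $\sup|x/\psi|$, where $\psi$ is the first eigenfunction of a slightly larger cube.
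\end{remark}

\subsection{Main results}

Let $Y^{x,y}$ solve the frozen equation
\begin{equation}\label{frozen}
dY_s=[AY_s+F(x,Y_s)]\,ds+dZ^\ep_s,\qquad Y_0=y,
\end{equation}
where $Z^\ep_s=\ep^{-1/\alpha}Z_{\ep s}$ has the law of $Z$. Let $(\eta^x_s)_{s\in\RR}$ be its stationary solution, and let $\mu^x$ be the law of $\eta^x:=\eta^x_0$. Put
\[
\bar B(x)=\EE B(x,\eta^x),\qquad g(x,y)=B(x,y)-\bar B(x),\qquad B_s(x,y)=\EE B(x,Y^{x,y}_s).
\]
The averaged equation is $d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]dt+dL_t$, $\bar X_0=x$. Fix $0<\delta\le\lambda_1-L_F$, with also $\delta\le\lambda-\sup\|D_yF\|$ under A3, and set
\begin{equation}\label{Phi}
\ell=\frac2\delta\log\frac1\ep,\qquad h=\ep\ell,\qquad \Phi(x,y)=\int_0^\ell[B_s(x,y)-\bar B(x)]\,ds .
\end{equation}
The same integral over $(0,\infty)$, denoted by $\Phi_\infty$, is the usual solution of the Poisson equation.

Our first reduced equation adds the mean response to each large fast jump:
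\begin{equation}\label{R1}
d\check X^\ep_t=[A\check X^\ep_t+\bar B(\check X^\ep_t)]\,dt+dL_t+\ep\int G(\check X^\ep_{t-},z)\,\tilde N_2(dt,dz),\qquad\check X^\ep_0=x,
\end{equation}
where $G(x,z)=1_{\{|z|>1\}}\EE[\Phi(x,\eta^x+z)-\Phi(x,\eta^x)]$.

\begin{theorem}[Strong convergence rate]\label{T1}
Assume A1 and A2, and let $T>0$, $1<p<\alpha$. Then for all $x,y\in H$,
\[
\sup_{t\le T}\|X^\ep_t-\check X^\ep_t\|_{L^p}\le C(1+|x|+|y|)\,\ep^{1/2}.
\]
\end{theorem}

We compare \eqref{R1} with all equations of the form
\begin{equation}\label{comp}
d\hat X^\ep_t=[A\hat X^\ep_t+a(t,\hat X^\ep_t)]\,dt+d\mathcal M_t+\int j(t,\hat X^\ep_{t-},z)\,\tilde N_2(dt,dz).
\end{equation}
Here $a$, $j$ and the initial value are deterministic, the last two terms define $L^p$-martingales, and $\mathcal M$ has no common jumps with $Z$. Thus $\mathcal M$ may contain integrals with respect to $L$ and to auxiliary noises. All these data may depend on $\ep$, $x$ and $y$. The only uniformity we require is the usual Lipschitz condition
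\begin{equation}\label{lip}
|a(t,x_1)-a(t,x_2)|^2+\ep^{-1}\int|j(t,x_1,z)-j(t,x_2,z)|^2\nu_2(dz)\le K_0|x_1-x_2|^2,
\end{equation}
with $K_0$ independent of $\ep$. The averaged equation and \eqref{R1} belong to this class.

\begin{theorem}[Optimality of the strong rate]\label{T2}
Assume A1 and A2, and let $T>0$, $1<p<\alpha$, $x,y\in H$. Suppose that
\begin{equation}\label{N1}
\nu_2\{z:\ \Phi_\infty(x,\cdot+z)-\Phi_\infty(x,\cdot)\text{ is not $\mu^x$-a.s. constant}\}>0 .
\end{equation}
For each $K_0$ there is $c>0$ such that every equation \eqref{comp} satisfying \eqref{lip} obeys, for small $\ep$,
\[
\sup_{t\le T}\|X^\ep_t-\hat X^\ep_t\|_{L^p}\ge c\,\ep^{1/2}.
\]
\end{theorem}

\begin{remark}
If all $\gamma_k>0$ and $\mu^x$ has full support, then \eqref{N1} fails only when $\Phi_\infty(x,\cdot)$ is affine. We also note that $\|\check X^\ep_t-\bar X_t\|_{L^p}\le C\ep^{1-1/\alpha}$, by \eqref{I3} and Gronwall's inequality. So Theorem \ref{T1} contains the strong order of \cite{SX}, without differentiability of $B$ and $F$.
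\end{remark}

For the weak order we imitate It\^o's formula for $X^\ep+\ep\Phi(X^\ep,Y^\ep)$, but draw the fast variable afresh from its equilibrium at every jump. Since $A$ is unbounded, some smoothing is needed. Let
\begin{gather*}
S=e^{\ep A},\qquad U=e^{\ep^2A},\qquad\Psi(x,y)=S\Phi(Ux,y),\\
J_1(x,y,z)=\Psi(x+z,y)-\Psi(x,y),\qquad J_2(x,y,z)=\Psi(x,y+z)-\Psi(x,y),\\
\mathcal I(x,y)=\int[J_1(x,y,z)-D_x\Psi(x,y)z]\,\nu_1(dz).
\end{gather*}
The velocity of the slow variable in local equilibrium is represented by
\[
\sfv(x)=AUe^{hA}x+\sfd_h(x)+UB(x,\eta^x),\qquad \sfd_s(x)=\int_0^sAUe^{rA}B(x,\eta^x_{-r/\ep})\,dr .
\]
The corrected drift is $b=\bar B+\sfc$, where
\begin{equation}\label{c}
\sfc(x)=\ep\,\EE\,\mathcal I(x,\eta^x)+\ell^{-1}S\,\EE\big[\Phi(Ux+h\sfv(x),\eta^x)-\Phi(Ux,\eta^x)\big].
\end{equation}
Attach to each atom of $N_i$ an independent copy $\sfy$ of the random map $x\mapsto\eta^x$, and call the marked measure $\mathcal N_i$. Our second reduced equation is
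\begin{equation}\label{R2}
d\tilde X^\ep_t=[A\tilde X^\ep_t+b(\tilde X^\ep_t)]\,dt+dL_t+\ep\sum_{i=1}^2\int J_i\big(\tilde X^\ep_{t-},\sfy(\tilde X^\ep_{t-}),z\big)\,\tilde{\mathcal N}_i(dt,dz,d\sfy).
\end{equation}
It defines a Markov semigroup $\tilde P^\ep_t$ on $E$ (Lemma \ref{Lred}). For comparison, let $P^\ep_t\phi(x)=\EE\phi(X^\ep_t)$, where \eqref{sys} starts from $(x,\eta^x)$. The operators $P_t^\ep$ do not in general form a semigroup. Put $w(x)=(1+\|Ax\|)^p$ on $\sD$, and $w=\infty$ elsewhere.

\begin{theorem}[Weak convergence rate]\label{T3}
Assume A1--A3, and let $T>0$, $1<q<p<\alpha$, $x\in\sD$, $y\in E$.

\emph{(i)} For all $\phi\in C^4_b(E)$,
\[
\sup_{t\le T}|P^\ep_t\phi(x)-\tilde P^\ep_t\phi(x)|\le C\|\phi\|_{C^4}\,w(x)\,\ep^q .
\]

\emph{(ii)} Start \eqref{sys} from $(x,y)$ and \eqref{R2} from $x+\ep\Psi(x,y)$. For fixed $0<t_1<\dots<t_n$ and $\phi_1,\dots,\phi_n\in C^4_b(E)$,
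\[
\Big|\EE\prod_{i}\phi_i(X^\ep_{t_i})-\EE\prod_i\phi_i(\tilde X^\ep_{t_i})\Big|\le C\,(w(x)+\|y\|^p)\,\ep^q .
\]

\emph{(iii)} With the initial values of \emph{(ii)}, or with $\tilde X^\ep_0=x$, we have $\sup_{t\le T}(\EE|X^\ep_t-\tilde X^\ep_t|^p)^{1/p}\le C_{x,y}\,\ep^{1/2}$.
\end{theorem}

\begin{theorem}[Optimality of the weak rate]\label{T4}
Assume A1--A3, and let $1<p<\alpha$. Suppose that for some $x\in\sD$ and some $k$,
\begin{equation}\label{N2}
\liminf_{r\to\infty}r^\alpha\,\PP\big(|\langle B(x,\eta^x),e_k\rangle|>r\big)>0 .
\end{equation}
Let $Q^\ep_t$ be Markov semigroups on $E$ which satisfy, for all $\ep$ and all $t\le1$, one of the conditions
\[
\text{\emph{(a)}}\ \ Q^\ep_tw(x)\le K_0,\qquad\qquad\text{\emph{(b)}}\ \ \|Q^\ep_t\phi\|_{C^4}\le K_0\|\phi\|_{C^4}\ \text{ for all }\phi\in C^4_b(E).
\]
Then there is $c>0$ such that, for small $\ep$,
\[
\sup_{t\le1}\ \sup_{\|\phi\|_{C^4}\le1}\ \sup_{x'\in\sD}\frac{|P^\ep_t\phi(x')-Q^\ep_t\phi(x')|}{w(x')}\ge c\,\ep^\alpha .
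\]
\end{theorem}

\begin{remark}
The semigroup $\tilde P^\ep_t$ satisfies (b). Hence, under \eqref{N2}, the supremum of the attainable weak orders is exactly $\alpha$. We do not claim that this endpoint is attained. Condition \eqref{N2} says that the slow drift sees the heavy tail of the fast variable. For bounded $B$ it fails; Theorem \ref{T3} still applies, but we do not determine the optimal order in that case. Note also that A3(iii) asks for more spatial regularity of the noises than \cite{SX} does.
\end{remark}

\begin{remark}\label{R:ex}
Let $H=\RR$, $\lambda_1=\beta_1=\gamma_1=1$ and $F=0$. The drift $B(x,y)=y+\sin y$ satisfies both \eqref{N1} and \eqref{N2}.

For $B(x,y)=y$ and $Y_0^\ep=\eta^x$, the difference $X^\ep_1-\bar X_1$ is independent of $\bar X_1$ and symmetric $\alpha$-stable, with scale of order $\ep^{1-1/\alpha}$. So the averaged equation has weak order exactly $\alpha-1$. This example also shows that the obstruction of Theorem \ref{T4} persists at times of order one. With $k_i(r)=\int_{i-1}^ie^{-(2-s)}e^{-(s-r)/\ep}1_{\{s>r\}}ds$,
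\[
\frac{P^\ep_1P^\ep_1\cos(0)}{P^\ep_2\cos(0)}=\exp\Big(\ep^{-1}\int_\RR\big[(k_1+k_2)^\alpha-k_1^\alpha-k_2^\alpha\big]dr\Big)\ge1+c\ep^\alpha,
\]
because the integrand is nonnegative and $k_1,k_2$ are both of order $\ep$ on $[1-2\ep,1-\ep]$.
\end{remark}

From now on we omit the superscript $\ep$ from processes and semigroups.

\section{The frozen equation and the Poisson equation}

\subsection{The frozen equation}

\begin{lemma}\label{Lfr}
Assume A1 and A2. If $y_1,y_2$ solve \eqref{frozen} with the same noise and with $x$ replaced by paths $x_1(\cdot),x_2(\cdot)$, then
\begin{equation}\label{contr}
|y_1(s)-y_2(s)|\le e^{-\delta s}|y_1(0)-y_2(0)|+C\int_0^se^{-\delta(s-r)}|x_1(r)-x_2(r)|\,dr .
\end{equation}
The stationary solution exists, and $\|\eta^x_s-\eta^x_0\|_{L^{\alpha,\infty}}\to0$ as $s\downarrow0$. There is a stationary adapted process $\zeta_s\ge1$, not depending on $x$, such that $\zeta_0\in L^{\alpha,\infty}$ and
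\begin{equation}\label{eta}
|\eta^x_s-\eta^{x'}_s|\le C|x-x'|,\qquad|\eta^x_s-\EE\eta^x|\le\zeta_s .
\end{equation}
Under A3 all this holds in $E$ as well. Moreover, the maps $x\mapsto\eta^x_s$ and $(x,y)\mapsto Y^{x,y}_s$ are then regular, with nonrandom bounds that are uniform in $s$.
\end{lemma}

\begin{proof}
Gronwall's inequality for $e^{\lambda_1s}|y_1(s)-y_2(s)|$ gives \eqref{contr}. By \eqref{I3}, $O_s=\int_{-\infty}^se^{(s-r)A}dZ^\ep_r$ belongs to $L^{\alpha,\infty}$. Since $L_F<\lambda_1$, the equation
\begin{equation}\label{etaeq}
\eta^x_s=\int_{-\infty}^se^{(s-r)A}F(x,\eta^x_r)\,dr+O_s
\end{equation}
has a unique solution bounded in $L^1(\Omega)$, and this solution is stationary and adapted. The first bound in \eqref{eta} follows from \eqref{contr}. Let $y_*$ be the fixed point of $(-A)^{-1}F(x,\cdot)$. Subtracting it from \eqref{etaeq} and iterating, we get
\[
|\eta^x_s-y_*|\le|O_s|+C\int_{-\infty}^se^{-\delta(s-r)}|O_r|\,dr=:\zeta'_s .
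\]
We take $\zeta_s=1+\zeta'_s+\EE\zeta'_0$. Continuity in $L^{\alpha,\infty}$ follows from \eqref{etaeq}, \eqref{smooth} and \eqref{I3}. In $E$ the argument is the same, with \eqref{I3} applied in $H^\kappa$.

For almost every noise path, $\eta^x-\eta^0$ is the fixed point of
\[
v\mapsto\int_{-\infty}^{\,\cdot}e^{(\cdot-r)A}[F(x,\eta^0_r+v_r)-F(0,\eta^0_r)]\,dr
\]
in the space of bounded continuous $E$-valued paths. This map is a uniform contraction, and it is regular in $(x,v)$ with nonrandom bounds. By the implicit function theorem its fixed point is regular in $x$, with nonrandom bounds. The same argument applies to $Y^{x,y}-Y^{0,0}$.
\end{proof}

In particular, $\bar B$ is Lipschitz continuous on $H$, and it is regular on $E$ under A3.

\subsection{Regularity of the truncated solution}

For $y\in\sD$, the generator of \eqref{frozen} is
\[
\sL_2(x)\psi(y)=D\psi(y)[Ay+F(x,y)]+\int[\psi(y+z)-\psi(y)-D\psi(y)z]\,\nu_2(dz).
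\]

\begin{proposition}\label{PPhi}
Under A1 and A2 we have $\EE\Phi(x,\eta^x)=0$, $|\Phi(x,y)|\le C(1+|x|+|y|)$ and
\begin{equation}\label{Philip}
|\Phi(x,y)-\Phi(x',y')|\le C\ell|x-x'|+C|y-y'| .
\end{equation}
Under A3 these bounds hold in $E$, and $\|D^k\Phi\|\le C_k\ell$ for $k\ge1$. Moreover, for $y\in\sD$,
\begin{equation}\label{poisson}
\|\sL_2(x)\Psi(x,y)+Sg(x,y)\|\le C\ep^2(1+\|x\|+\|y\|)+C\|x-Ux\| .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{contr} and stationarity,
\begin{equation}\label{Bs}
|B_s(x,y)-B_s(x',y')|\le C|x-x'|+Ce^{-\delta s}|y-y'|,\qquad\EE B_s(x,\eta^x)=\bar B(x).
\end{equation}
Under A3 the $B_s$ are regular uniformly in $s$, by Lemma \ref{Lfr}. Integration over $[0,\ell]$ gives all claims except \eqref{poisson}. The Markov property yields
\[
\EE\Phi(x,Y^{x,y}_s)-\Phi(x,y)=\int_\ell^{\ell+s}B_r(x,y)\,dr-\int_0^sB_r(x,y)\,dr .
\]
Dividing by $s$ and letting $s\downarrow0$, we obtain $\sL_2(x)\Phi=-g+(B_\ell-\bar B)$. The last term is $O(\ep^2(1+\|x\|+\|y\|))$, since $e^{-\delta\ell}=\ep^2$. Use this identity at $(Ux,y)$. Replacing $g(Ux,y)$ and $F(Ux,y)$ by $g(x,y)$ and $F(x,y)$ costs at most $C\|x-Ux\|$.
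\end{proof}

\section{Strong convergence order}

In this section norms are taken in $H$. Put $\Lambda=1+|x|+|y|$ and $\sfm(s)=h^{1/\alpha}+\min(1,h/s)$. By Lemma \ref{Lap},
\begin{equation}\label{mod}
\|X_r-X_s\|_{L^p}\le C\Lambda\,\sfm(s)\ \text{ if }|r-s|\le h,\qquad\|\sfm\|_{L^p(0,T)}\le Ch^{1/\alpha}=o(\ep^{1/2}).
\end{equation}
Equation \eqref{R1} is well posed, because its last term has finitely many jumps and a Lipschitz compensator.

\begin{proof}[Proof of Theorem \ref{T1}]
\textbf{Step 1.} We write $g(X_s,Y_s)$ as a stochastic integral plus a small error. Let
\[
K_\tau(x,y,z)=B_\tau(x,y+z)-B_\tau(x,y).
\]
By \eqref{Bs}, $|K_\tau|\le Ce^{-\delta\tau}|z|$. Also, $K_\tau$ is $C$-Lipschitz in $x$ and $Ce^{-\delta\tau}$-Lipschitz in $y$.

We use the Clark--Ocone formula for Poisson measures \cite{LP}. It states that a square integrable functional equals its mean plus a compensated integral, whose integrand at $(r,z)$ is the conditional expectation, given the past before $r$, of the change caused by adding the atom $(r,z)$. Adding this atom to $N_2$ adds $z$ to $\eta^{x'}$ at time $r/\ep$. Hence, for fixed $x'$,
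\begin{equation}\label{CO}
B(x',\eta^{x'}_{s/\ep})=B_\ell(x',\eta^{x'}_{(s-h)/\ep})+\int_{s-h}^s\!\int K_{(s-r)/\ep}(x',\eta^{x'}_{r/\ep-},z)\,\tilde N_2(dr,dz).
\end{equation}
To be precise, one applies the formula to bounded Lipschitz truncations of the coordinates of $B$. One then passes to the limit, in $L^2$ for $|z|\le1$ and in $L^1$ for $|z|>1$, using the bound on $|K_\tau|$.

For $s\in[h,T]$ we may substitute the $\sF_{s-h}$-measurable variable $x_s:=X_{s-h}$ for $x'$. By \eqref{contr} on $[s-h,s]$ and by \eqref{mod}, $\|Y_s-\eta^{x_s}_{s/\ep}\|_{L^p}\le C\Lambda\sfm(s)$. The first term on the right of \eqref{CO} differs from $\bar B(x_s)$ by at most $C\ep^2\zeta_{(s-h)/\ep}$. Therefore
\begin{equation}\label{dec}
g(X_s,Y_s)=\int_{s-h}^s\!\int K_{(s-r)/\ep}(x_s,\eta^{x_s}_{r/\ep-},z)\,\tilde N_2(dr,dz)+\rho_s,\qquad\|\rho_s\|_{L^p}\le C\Lambda\sfm(s).
\end{equation}

\textbf{Step 2.} We show that, uniformly in $t\le T$,
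\begin{equation}\label{defect}
\Big\|\int_0^te^{(t-s)A}g(X_s,Y_s)\,ds-\ep\int_0^t\!\int e^{(t-r)A}G(X_{r-},z)\,\tilde N_2(dr,dz)\Big\|_{L^p}\le C\Lambda\ep^{1/2}.
\end{equation}
The times $s\le h$ and the terms $\rho_s$ contribute at most $C\Lambda h^{1/\alpha}$. Let $I_r=[r\vee h,(r+h)\wedge t]$, which may be empty. By \eqref{dec} and the stochastic Fubini theorem, what remains is the compensated integral over $r\in[0,t]$ of
\[
f(r,z)=\int_{I_r}e^{(t-s)A}K_{(s-r)/\ep}(x_s,\eta^{x_s}_{r/\ep-},z)\,ds-\ep e^{(t-r)A}G(X_{r-},z).
\]
Set $\bar K_\tau(x,z)=1_{\{|z|>1\}}\EE K_\tau(x,\eta^x,z)$, so that $G=\int_0^\ell\bar K_\tau\,d\tau$. By \eqref{eta} and the bounds on $K_\tau$, for all $x'$ and $r$,
\begin{equation}\label{key}
|K_\tau(x',\eta^{x'}_r,z)-\bar K_\tau(x',z)|\le Ce^{-\delta\tau}\min(|z|,\zeta_r).
\end{equation}
In the first term of $f$ we replace $K$ by $\bar K$, then $x_s$ by $X_{r-}$, and finally $e^{(t-s)A}$ and $I_r$ by $e^{(t-r)A}$ and $[r,r+h]$. This gives $f=f_1+f_2+f_3$ with
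\begin{gather*}
|f_1|\le C\ep\min(|z|,\zeta_{r/\ep-}),\qquad|f_2|\le C1_{\{|z|>1\}}\int_{I_r}|X_{s-h}-X_{r-}|\,ds,\\
|f_3|\le C\ep|z|\big[1_{\{r\le h\}}+\min(1,h/(t-r))\big].
\end{gather*}
Since $2-\alpha<\alpha$, we have
\[
\EE\int\min(|z|,\zeta_0)^2\,\nu_2(dz)=C\,\EE\zeta_0^{2-\alpha}<\infty .
\]
So the integral of $f_1$ has $L^2$ norm at most $C\ep^{1/2}$. By \eqref{I1} and \eqref{mod}, the integral of $f_2$ has $L^p$ norm at most $C\Lambda\ep^{-1/p}h^{1+1/\alpha}\le C\Lambda h^{1/\alpha}$. By \eqref{I3}, the integral of $f_3$ has $L^p$ norm at most $C\ep(h/\ep)^{1/\alpha}\le Ch$. This proves \eqref{defect}.

\textbf{Step 3.} By \eqref{defect}, $X$ satisfies the mild form of \eqref{R1} up to an error $C\Lambda\ep^{1/2}$ in $L^p$. Using \eqref{I1} and \eqref{Philip}, we get
\[
\EE|X_t-\check X_t|^p\le C\Lambda^p\ep^{p/2}+C(1+\ep^{p-1}\ell^p)\int_0^t\EE|X_s-\check X_s|^p\,ds .
\]
As $\ep^{p-1}\ell^p$ is bounded, Gronwall's inequality finishes the proof.
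\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cE=\sup_{t\le T}\|X_t-\hat X_t\|_{L^p}$. Constants may now depend on $x,y$ and $K_0$. We construct a martingale that is correlated with $X$ but hardly with $\hat X$.

\textbf{Step 1.} By \eqref{N1} there are an index $k$, a bounded Lipschitz function $\chi$, and a bounded function $\vartheta$ supported in an annulus $\{r_1\le|z|\le r_2\}$, $r_1>0$, such that
\[
c_0:=\int_0^\infty\!\!\int\operatorname{Cov}\big(\chi(\eta^x),\langle K_\tau(x,\eta^x,z),e_k\rangle\big)\,\vartheta(z)\,\nu_2(dz)\,d\tau>0 .
\]
Run \eqref{frozen}, with parameter $x$, from the value $0$ at time $(s-h)/\ep$ until just before time $s/\ep$. Evaluate $\chi$ there, subtract the mean, and call the result $\chi_s$. This process is bounded, predictable and centred, and $\chi_s$ is independent of $\sF_{s-h}$. By \eqref{contr}, it differs from $\chi(\eta^x_{s/\ep})-\EE\chi(\eta^x)$ by $O(\ep^2)$ in $L^1$. Define
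\[
M_t=\ep^{1/2}\int_0^t\!\int\chi_s\,\vartheta(z)\,\tilde N_2(ds,dz).
\]
The jumps of $M$ are $O(\ep^{1/2})$ and its predictable bracket is at most $Ct$. Hence $\|M_t\|_{L^m}\le C_m(t+\ep)^{1/2}$ for every $m<\infty$.

Let $X'$ solve \eqref{R1} with $G$ replaced by $G1_{\{\vartheta=0\}}$. The removed integral is $O(\ep^{1/2})$ in $L^2$. So Theorem \ref{T1} and the Gronwall argument in its proof give $\|X_s-X'_s\|_{L^p}\le C\ep^{1/2}$. The process $X'$ is a function of $L$ and of the restriction of $N_2$ to $\{\vartheta=0\}$. Conditionally on these, $M$ is still centred. Thus, for every Lipschitz map $\psi:H\to H$,
\begin{equation}\label{dcor}
|\EE[M_s\psi(X_s)]|=|\EE[M_s(\psi(X_s)-\psi(X'_s))]|\le C\operatorname{Lip}(\psi)\,\ep^{1/2}(s+\ep)^{1/2}.
\end{equation}

\textbf{Step 2.} Put $\bar j(s,x')=\ep^{-1/2}\int j(s,x',z)\vartheta(z)\nu_2(dz)$. By \eqref{lip} this function is $C$-Lipschitz in $x'$. Since $[M,\mathcal M]=0$, the product formula gives
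\[
\EE[M_t\langle\hat X_t,e_k\rangle]=\int_0^te^{-\lambda_k(t-s)}\,\EE\big\langle M_s\,a(s,\hat X_s)+\chi_s\,\bar j(s,\hat X_s),e_k\big\rangle\,ds .
\]
In the first term we replace $\hat X_s$ by $X_s$ and use \eqref{dcor}. In the second we replace $\hat X_s$ by $X_{(s-h)^+}$, after which the expectation vanishes. By \eqref{mod},
\begin{equation}\label{corhat}
|\EE[M_t\langle\hat X_t,e_k\rangle]|\le C\cE+Ct^{3/2}\ep^{1/2}+o(\ep^{1/2}).
\end{equation}

\textbf{Step 3.} In the same way,
\[
\EE[M_t\langle X_t,e_k\rangle]=\int_0^te^{-\lambda_k(t-s)}\,\EE\big[M_s\langle\bar B(X_s)+g(X_s,Y_s),e_k\rangle\big]\,ds .
\]
The term with $\bar B$ is controlled by \eqref{dcor}. For $g$ we use \eqref{dec}. The times $s\le h$ and the terms $\rho_s$ contribute $o(\ep^{1/2})$. The covariance of $M_s$ with the stochastic integral in \eqref{dec} is
\[
\ep^{1/2}\int_0^\ell\!\!\int\EE\big[\chi_{s-\ep\tau}\langle K_\tau(x_s,\eta^{x_s}_{s/\ep-\tau},z),e_k\rangle\big]\,\vartheta(z)\,\nu_2(dz)\,d\tau .
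\]
The double integral differs from $c_0$ by at most $C\ep^2+C\int_0^\infty\min(e^{-\delta\tau},\EE|x_s-x|)\,d\tau$. By Lemma \ref{Lap}, the last term tends to $0$ as $t\downarrow0$, uniformly in $s\le t$ and in $\ep$. Hence, for each small fixed $t$,
\[
\EE[M_t\langle X_t,e_k\rangle]\ge\big(c_0t/2-Ct^{3/2}\big)\ep^{1/2}-o(\ep^{1/2}).
\]
Subtract \eqref{corhat}, and note that $|\EE[M_t\langle X_t-\hat X_t,e_k\rangle]|\le C\cE$. Fixing $t$ small enough gives $\cE\ge c\,\ep^{1/2}$.
\end{proof}

\section{Weak convergence order}

In this section A1--A3 hold and norms are taken in $E$. We write $a\lesssim a'$ for $a\le C\ell^Ca'$. Fix $\theta\in(0,1)$ with $\theta+p-1>q$, and put
\[
\omega(s)=(1+s/\ep)^{-\theta},\qquad W(x)=1+\|x\|+\|AUx\|+\ep^{-2}\|x-Ux\| .
\]
Then $\ep\le C\omega(s)$ for $s\le T$, $\int_0^T\omega\le C\ep^\theta$, and $W(x)\le C(1+\|Ax\|)$. For $s\le2h$ we have
\begin{equation}\label{Wincr}
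\|e^{sA}x-x\|\le2\|x-Ux\|+s\|AUx\|\lesssim\ep W(x).
\end{equation}
The system starts from $X_0=x\in E$, and $Y_0$ is either deterministic or equal to $\eta^x$. With $W_0=W(x)+\|Y_0\|_{L^p}$, Lemma \ref{Lap} gives
\begin{equation}\label{Wbound}
\sup_{t\le T}\big(\|W(X_t)\|_{L^p}+\|Y_t\|_{L^p}\big)\lesssim W_0 .
\end{equation}

For a real $C^2$ function $f$ on a product of copies of $E$, let
\[
[f]=\sup_v\max_{0\le k\le2}\frac{\|D^kf(v)\|}{1+\|v\|}.
\]
Treating $\|e\|\le1$ and $\|e\|>1$ separately, one finds
\begin{align}
|f(v+e)-f(v)|&\le C[f]\,(1+\|v\|+\|e\|)\,\|e\|^{p-1},\label{tame1}\\
|f(v+e)-f(v)-Df(v)e|&\le C[f]\,(1+\|v\|)\min(\|e\|,\|e\|^2).\label{tame2}
\end{align}

The next lemma says that the fast variable and the high modes of the slow one are jointly in local equilibrium. It uses only moments of order $p$.

\begin{lemma}\label{LE}
Let $0\le t_0\le t_1\le t\le\min(T,t_0+2h)$. Suppose that either $t_1-t_0=h$, or $t_0=0$ and $Y_0=\eta^x$. Let $\upsilon$ be an $E$-valued function of $X_{t_0}$ with $\|\upsilon\|_{L^p}\lesssim W_0$. For $f$ on $E^3$ put
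\[
\sfd=AU(X_t-e^{(t-t_1)A}X_{t_1}),\qquad\bar f(x',a)=\EE f\big(x',\eta^{x'},a+\sfd_{t-t_1}(x')\big).
\]
Then $|\EE f(X_t,Y_t,\upsilon+\sfd)-\EE\bar f(X_{t_0},\upsilon)|\lesssim[f]\,\ep^{p-1}W_0^p$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We remove the slow noise from $[t_0,t]$. Let $n$ be a c\`adl\`ag path in $H^{2+\kappa}$, with supremum norm $\|n\|_*$. Let $(X^n,Y^n)$ solve the mild form of \eqref{sys} on $[t_0,t]$ from $(X_{t_0},Y_{t_0})$, with the slow stochastic convolution replaced by $n$. The true solution corresponds to $n=\mathbf n:=\int_{t_0}^{\,\cdot}e^{(\cdot-r)A}dL_r$.

As in Lemma \ref{Lfr}, the fast path is a regular function of the slow path in the supremum norm, uniformly in $\ep$. The slow equation is then a contraction, because $h$ is small. Hence $n\mapsto(X^n,Y^n)$ is regular, with nonrandom bounds independent of $\ep$. Define $\sfd^n$ from $X^n$ in the same way as $\sfd$. Then
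\[
\sfd^n=\int_{t_1}^tAUe^{(t-s)A}B(X^n_s,Y^n_s)\,ds+AU\big(n(t)-e^{(t-t_1)A}n(t_1)\big),
\]
and $\int_0^{2h}\|AUe^{sA}\|ds\le C\ell$. So $\Theta(n)=(X^n_t,Y^n_t,\upsilon+\sfd^n)$ satisfies $\|D\Theta\|+\|D^2\Theta\|\lesssim1$. By \eqref{tame2},
\[
|f(\Theta(n))-f(\Theta(0))-Df(\Theta(0))D\Theta(0)n|\lesssim[f]\,(1+\|\Theta(0)\|)\,\|n\|_*^p .
\]
The path $\mathbf n$ is symmetric and independent of the random map $\Theta$, so the linear term has mean zero. By \eqref{I4}, $\EE\|\mathbf n\|_*^p\le Ch^{p/\alpha}$, and $p/\alpha>p-1$. Also $\|\Theta(0)\|_{L^p}\lesssim W_0$, by \eqref{Wbound}. Thus $|\EE f(\Theta(\mathbf n))-\EE f(\Theta(0))|\lesssim[f]\ep^{p-1}W_0$.

\textbf{Step 2.} We freeze the slow variable at $x'=X_{t_0}$. Since $(X^0,Y^0)$ is within $C\|\mathbf n\|_*$ of $(X,Y)$, we have $\|B(X^0_s,Y^0_s)\|_{L^p}\lesssim W_0$. By \eqref{Wincr}, the variable $\Delta=\sup_s\|X^0_s-x'\|$ therefore satisfies $\|\Delta\|_{L^p}\lesssim\ep W_0$.

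If $t_1-t_0=h$, let $\eta'$ be the stationary solution with parameter $x'$ driven by $Z$ after $t_0$ and by an independent copy of $Z$ before $t_0$. In the other case let $\eta'=\eta^x$. By \eqref{contr}, in both cases,
\[
\|Y^0_s-\eta'_{s/\ep}\|\le\ep^2\|Y_{t_0}-\eta'_{t_0/\ep}\|+C\Delta\qquad\text{for }s\in[t_1,t].
\]
Hence $\|\Theta(0)-\Theta'\|_{L^p}\lesssim\ep W_0$, where
\[
\Theta'=\Big(x',\ \eta'_{t/\ep},\ \upsilon+\int_{t_1}^tAUe^{(t-s)A}B(x',\eta'_{s/\ep})\,ds\Big).
\]
By \eqref{tame1} and H\"older's inequality, $|\EE f(\Theta(0))-\EE f(\Theta')|\lesssim[f]\ep^{p-1}W_0^p$. Finally, $\EE f(\Theta')=\EE\bar f(X_{t_0},\upsilon)$ by stationarity.
\end{proof}

For a test function $\psi$, put $R_\psi(\xi,v)=\psi(\xi+v)-\psi(\xi)-D\psi(\xi)v$ and
\[
\sJ\psi(\xi;x,y)=\int R_\psi\big(\xi,z+\ep J_1(x,y,z)\big)\nu_1(dz)+\ep^{-1}\int R_\psi\big(\xi,\ep J_2(x,y,z)\big)\nu_2(dz).
\]
On $\sD$, the generator of \eqref{R2} is
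\begin{equation}\label{gen}
\tilde\sL\psi(x)=D\psi(x)[Ax+b(x)]+\EE\,\sJ\psi(x;x,\eta^x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (iii) follows from Theorem \ref{T1} and Lemma \ref{Lstrong}. For (i) and (ii), let $\|\phi\|_{C^4}\le1$, $u(t,\cdot)=\tilde P_{T-t}\phi$ and $\xi_t=X_t+\ep\Psi(X_t,Y_t)$. In Steps 1--4 we prove
\begin{equation}\label{main}
|\EE\phi(\xi_T)-\EE u(0,\xi_0)|\lesssim\ep^{\theta+p-1}W_0^p .
\end{equation}
When $Y_0=\eta^x$, the constant will be uniform for $T$ in bounded sets.

\textbf{Step 1.} Let $x,y\in\sD$ and $\xi=x+\ep\Psi(x,y)\in\sD$. The generator of \eqref{sys}, applied to $(x,y)\mapsto u(t,\xi)$, gives
\[
Du(t,\xi)\big[Ax+B+\ep D_x\Psi\,(Ax+B)+\ep\mathcal I+\sL_2(x)\Psi\big]+\sJ u(\xi;x,y).
\]
Add $\partial_tu(t,\xi)=-\tilde\sL u(t,\xi)$, and call the sum $\rho(t,x,y)$. By \eqref{poisson} and the identity $\bar B(x)-b(\xi)=b(x)-b(\xi)-\sfc(x)$,
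\begin{equation}\label{rho}
\rho(t,x,y)=\sff_t(\xi,x,y,AUx)-Du(t,\xi)\sfc(x)+O\big(\ep^2(W(x)+\|y\|)\big).
\end{equation}
Here $\sff_t=\sff^1+\sff^2+\sff^3+\sff^4$ is the following function of four independent variables $(\xi,x,y,a)$:
\begin{align*}
\sff^1&=Du(t,\xi)\big[(I-S)g(x,y)-\ep AS\Phi(Ux,y)\big],\\
\sff^2&=-\ep Du(t,\xi)\int_0^1Db(x+s(\xi-x))\Psi(x,y)\,ds,\\
\sff^3&=\ep Du(t,\xi)\big[\mathcal I(x,y)+S(D_x\Phi)(Ux,y)(a+UB(x,y))\big],\\
\sff^4&=\sJ u(\xi;x,y)-\EE\,\sJ u(\xi;\xi,\eta^\xi).
\end{align*}
The unbounded terms have cancelled, and $\rho$ extends continuously to $E\times E$ with linear growth. Apply It\^o's formula to $(e^{\sigma A}X_t,e^{\sigma A}Y_t)$, $\sigma>0$, which is a semimartingale in the Hilbert space $(H^{2+\kappa})^2$. Letting $\sigma\downarrow0$, by dominated convergence, we obtain
\begin{equation}\label{dynkin}
\EE\phi(\xi_T)-\EE u(0,\xi_0)=\int_0^T\EE\rho(t,X_t,Y_t)\,dt .
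\end{equation}

\textbf{Step 2.} We claim that $[\sff_t]\lesssim\omega(T-t)$. For $\sff^1$ this follows from \eqref{usm} and Proposition \ref{PPhi}. The bounds $[\sff^2],[\sff^3]\lesssim\ep$ follow from Proposition \ref{PPhi} and the regularity of $b$ and $u$. For $\sff^4$ we use
\[
R_u(\xi,v)-R_u(\xi,v')=\int_0^1\big[Du(\xi+v'+s(v-v'))-Du(\xi)\big](v-v')\,ds .
\]
We have $\|J_i\|\lesssim\|z\|$, and the derivatives of $J_i$ in $(x,y)$ are $\lesssim\min(1,\|z\|)$.

In the $\nu_2$-integral, $v=\ep J_2(x,y,z)$ and $v'=\ep J_2(\xi,\eta^\xi,z)$. The square bracket and its first two derivatives in $(\xi,x,y)$ are $\lesssim\ep\|z\|$, because $u$ is bounded in $C^4$. The factor $v-v'$ and its first two derivatives are
\[
\lesssim\ep\min(1,\|z\|)\,(1+\|x-\xi\|+\|y-\eta^\xi\|).
\]
In the $\nu_1$-integral the same bounds hold, with $\|z\|$ in place of $\ep\|z\|$ for the bracket. Since $1<\alpha<2$, the integrals $\int\|z\|\min(1,\|z\|)\nu_i(dz)$ are finite. Hence $[\sff^4]\lesssim\ep$, and the claim is proved.

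Call an error at time $t$ \emph{negligible} if it is $\lesssim\omega(T-t)\ep^{p-1}W_0^p$. The time integral of such an error is bounded by the right side of \eqref{main}. Put $f_t(x,y,a)=\sff_t(x,x,y,a)$ and
\begin{align*}
\sfc_1(x)&=\ep S\,\EE\big[(D_x\Phi)(Ux,\eta^x)AUe^{hA}x\big],\\
\sfc_2(x)&=\ep\,\EE\big[\mathcal I(x,\eta^x)+S(D_x\Phi)(Ux,\eta^x)(\sfd_h(x)+UB(x,\eta^x))\big].
\end{align*}
Since $\|\sfv(x)\|_{L^p}\lesssim W(x)$, Taylor's formula in \eqref{c} gives $\|\sfc-\sfc_1-\sfc_2\|\lesssim\ep^pW^p$. Moreover, each of $\|\sfc\|,\|\sfc_1\|,\|\sfc_2\|$ is $\lesssim\ep W$, and $\|\xi_t-X_t\|_{L^p}\lesssim\ep W_0$. By \eqref{rho}, \eqref{tame1} and H\"older's inequality, up to a negligible error,
\begin{equation}\label{rho2}
\EE\rho(t,X_t,Y_t)=\EE f_t(X_t,Y_t,AUX_t)-\sum_{i=1}^2\EE[Du(t,X_t)\sfc_i(X_t)].
\end{equation}

\textbf{Step 3.} At $\xi=x$ and $y=\eta^x$, the term $\sff^4$ has mean zero. The means of $\sff^1$ and $\sff^2$ are $O(\ep^2W(x))$, because $\EE g(x,\eta^x)=0$ and $\|\EE\Phi(Ux,\eta^x)\|\le C\|x-Ux\|$. So only $\sff^3$ contributes to $\bar f_t$.

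Let $t\ge2h$, and write $AUX_t=\sfd+AUe^{hA}X_{t-h}$, with $\sfd$ defined by $t_1=t-h$. The function $f_t$ is affine in $a$. We apply Lemma \ref{LE} to $f_t$ with $(t_0,t_1,\upsilon)=(t-2h,t-h,0)$. We also apply it to $f_t(x,y,a)-f_t(x,y,0)$ with $(t_0,t_1,\upsilon)=(t-h,t,AUe^{hA}X_{t-h})$. Up to a negligible error, the sum of the two results is
\begin{equation}\label{delay}
\EE f_t(X_t,Y_t,AUX_t)=\sum_{i=1}^2\EE[Du(t,X_{t-ih})\sfc_i(X_{t-ih})].
\end{equation}

Now let $t<2h$. If $Y_0=\eta^x$, Lemma \ref{LE} with $(t_0,t_1,\upsilon)=(0,0,AUe^{tA}x)$ shows that $|\EE f_t|\lesssim\ep W_0$, up to a negligible error. If $Y_0$ is deterministic and $T>0$ is fixed, Step 2 gives directly $|\EE f_t|\lesssim\ep^\theta W_0$. In both cases the times $t<2h$ contribute an acceptable amount to \eqref{dynkin}.

\textbf{Step 4.} Insert \eqref{delay} into \eqref{rho2}, integrate, and shift time by $ih$ in the delayed terms. The boundary pieces have length at most $2h$, so they are $\lesssim\ep^2W_0$. What remains are integrals of
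\[
\EE\big[(Du(t+ih,X_t)-Du(t,X_t))\,\sfc_i(X_t)\big].
\]
By \eqref{utime}, this is $\lesssim\ep\,\omega(T-t-ih)W_0+\ep^pW_0^p$. This proves \eqref{main}.

\textbf{Step 5.} It remains to remove the corrector at the end points. For $\psi_1,\psi_2$ bounded in $C^4$, we claim that
\begin{equation}\label{endp}
\big|\EE\big[\psi_1(X_T)(\psi_2(\xi_T)-\psi_2(X_T))\big]\big|\lesssim\ep^pW_0^p .
\end{equation}
Indeed, $|R_{\psi_2}(x,v)|\le C\|v\|^p$, so it suffices to consider $\EE f(X_T,Y_T)$ with $f(x,y)=\ep\psi_1(x)D\psi_2(x)\Psi(x,y)$. Here $[f]\lesssim\ep$ and $\bar f=O(\ep^2W)$. Lemma \ref{LE} with $t_0=(T-h)^+$ and $t_1=t=T$ gives \eqref{endp}.

If $Y_0=\eta^x$, the same expansion gives $|\EE u(0,\xi_0)-u(0,x)|\lesssim\ep^pW_0^p$. Together with \eqref{main} and \eqref{endp} this proves (i), since $\theta+p-1>q$.

For (ii), we prove the bound $\lesssim\ep^{\theta+p-1}(W(x)+\|y\|)^p$, for all $x,y\in E$, by induction on $n$. Let $\psi(x')$ be the expectation of $\prod_{i\ge2}\phi_i(\tilde X_{t_i-t_1})$ when $\tilde X_0=x'$, with $\psi=1$ if $n=1$. This function is bounded in $C^4$, by Lemma \ref{Lred}. By the Markov property of $(X,Y)$, the induction hypothesis and \eqref{Wbound}, we may replace $\EE\prod_i\phi_i(X_{t_i})$ by $\EE[\phi_1(X_{t_1})\psi(\xi_{t_1})]$. Two applications of \eqref{endp} replace this by $\EE(\phi_1\psi)(\xi_{t_1})$. By \eqref{main}, the latter is $\tilde P_{t_1}(\phi_1\psi)(x+\ep\Psi(x,y))$ up to the required error.
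\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\cE$ be the supremum in the statement. Let $\bar P_t$ be the semigroup of the averaged equation. It is bounded on $C^4_b(E)$ for $t\le1$, because $\bar B$ is regular.

\textbf{Step 1.} Let $0<t\le\ep$, $x'\in\sD$ and $\|\psi\|_{C^4}\le1$, and start \eqref{sys} from $(x',\eta^{x'})$. Put
\[
I_t=\int_0^te^{(t-s)A}g(x',\eta^{x'}_{s/\ep})\,ds .
\]
This variable is centred and independent of $L$. By \eqref{eta}, $\|I_t\|_{L^{\alpha,\infty}}\le Ct$ uniformly in $x'$. Integrating the tail gives $\EE\min(\|I_t\|,\|I_t\|^2)\le Ct^\alpha$.

We use the notation of the proof of Lemma \ref{LE} with $t_0=0$, and define $\bar X^n$ in the same way as $X^n$. Let
\[
r(n)=X^n_t-\bar X^n_t-I_t=\int_0^te^{(t-s)A}\big[B(X^n_s,Y^n_s)-B(x',\eta^{x'}_{s/\ep})+\bar B(x')-\bar B(\bar X^n_s)\big]ds .
\]
Then $\|Dr\|+\|D^2r\|\le Ct$. The paths $X^0$ and $\bar X^0$ stay within $Ct(1+\|Ax'\|)$ of $x'$ in mean, so \eqref{contr} gives $\EE\|r(0)\|\le Ct^2(1+\|Ax'\|)$.

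We can write $\psi(X^n_t)-\psi(\bar X^n_t+I_t)=\pi(n)r(n)$, where $\pi(n)=\int_0^1D\psi(\bar X^n_t+I_t+sr(n))ds$ is bounded and Lipschitz in $n$. Hence this difference equals
\[
\pi(0)Dr(0)n+O\big(\|r(0)\|+t\min(\|n\|_*,\|n\|_*^2)\big).
\]
At $n=\mathbf n$ the first term has mean zero. By \eqref{I4}, the mean of the rest is $O(t^{\beta})(1+\|Ax'\|)$ for every $\beta<2$. Therefore, uniformly in $x'$, $\psi$ and $\ep$,
\begin{equation}\label{short}
P_t\psi(x')-\bar P_t\psi(x')=\EE R_\psi(\bar X_t,I_t)+o(t^\alpha)\,w(x').
\end{equation}
In particular,
\begin{equation}\label{up}
|Q_t\psi(x')-\bar P_t\psi(x')|\le C(\cE+t^\alpha)\,w(x').
\end{equation}

\textbf{Step 2.} Take $x'=x$, $\phi=\cos\langle\cdot-x,e_k\rangle$ and $V=\langle I_t,e_k\rangle$. Since $\bar X_t\to x$ in probability as $t\downarrow0$, and $\bar X_t$ is independent of $V$, \eqref{short} gives
\[
\bar P_t\phi(x)-P_t\phi(x)=\EE(1-\cos V)+o(t^\alpha).
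\]
By Lemma \ref{Lfr}, $V/t\to\langle g(x,\eta^x),e_k\rangle$ in $L^{\alpha,\infty}$ as $t/\ep\to0$. So \eqref{N2} provides $\delta_0\in(0,1)$ and $c_1,R_0>0$ such that
\[
\PP(|V|>r)\ge c_1(t/r)^\alpha\qquad\text{for }t\le\delta_0\ep,\ r\ge R_0t .
\]
On the other hand, $\PP(|V|>1)\le Ct^\alpha$. Fixing $r$ small, we get $\PP(r<|V|\le1)\ge t^\alpha$ for small $\ep$. Hence there is $c_2>0$ such that
\begin{equation}\label{low}
|P_t\phi(x)-\bar P_t\phi(x)|\ge c_2t^\alpha\qquad\text{for }t\le\delta_0\ep .
\end{equation}

\textbf{Step 3.} Let $m$ be a positive integer and $t=\delta_0\ep/m$. The semigroup property gives
\[
Q_{mt}-\bar P_{mt}=\sum_{j=0}^{m-1}Q_{jt}(Q_t-\bar P_t)\bar P_{(m-1-j)t}=\sum_{j=0}^{m-1}\bar P_{jt}(Q_t-\bar P_t)Q_{(m-1-j)t}.
\]
Under (a) we use the first sum. Under (b) we use the second, together with $\sup_{s\le1}\bar P_sw(x)<\infty$ (Lemma \ref{Lap}). In both cases \eqref{up} and \eqref{low} give
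\[
c_2(mt)^\alpha\le|P_{mt}\phi(x)-\bar P_{mt}\phi(x)|\le Cm(\cE+t^\alpha),
\]
with $C$ independent of $m$. As $\alpha>1$, we can fix $m$ with $c_2m^{\alpha-1}\ge2C$. Then $\cE\ge t^\alpha=(\delta_0/m)^\alpha\ep^\alpha$.
\end{proof}

\section{Appendix}

We first recall some inequalities for Poisson integrals. Then we prove the a priori estimates (Lemma \ref{Lap}) and study equation \eqref{R2} (Lemmas \ref{Lred} and \ref{Lstrong}).

Let $N$ be a Poisson measure with intensity $\varrho\,ds\,\nu(dz)$, possibly with independent marks, where $\nu(|z|>r)=Cr^{-\alpha}$ for some Hilbert norm. For a predictable $f$ with values in a Hilbert space, let $I(f)=\iint f\,d\tilde N$. The following bounds are standard, see \cite{MR}; in the second we have also used Minkowski's inequality.
\begin{align}
\EE|I(f)|^p&\le C\varrho\,\EE\iint|f|^p\,d\nu\,ds,&&1\le p\le2,\label{I1}\\
\|I(f)\|_{L^m}&\le C\sum_{n\in\{2,m\}}\Big(\varrho\iint\|f\|_{L^m}^n\,d\nu\,ds\Big)^{1/n},&&m\ge2.\label{I2}
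\end{align}
If $|f(s,z)|\le k(s)|z|$ with $k$ deterministic, then
\begin{equation}\label{I3}
\|I(f)\|_{L^{\alpha,\infty}}\le C\Big(\varrho\int k(s)^\alpha ds\Big)^{1/\alpha}.
\end{equation}
Indeed, to bound $\PP(|I(f)|>2r)$, apply Chebyshev's inequality in $L^2$ to the part $k(s)|z|\le r$ and in $L^1$ to the rest. Each part gives $Cr^{-\alpha}\varrho\int k^\alpha$. By Doob's inequality, \eqref{I3} also holds for the running supremum. Dilating $e^{tA}$ to a unitary group, as in \cite{HS}, we deduce
\begin{equation}\label{I4}
\EE\sup_{s\le t}\Big|\int_0^se^{(s-r)A}dL_r\Big|^p\le Ct^{p/\alpha},\qquad1\le p<\alpha .
\end{equation}
Under A3 this holds with the norm $|\cdot|_{2+\kappa}$.

\begin{lemma}\label{Lap}
Under A1 and A2, with norms in $H$, we have $\sup_{t\le T}(\|X_t\|_{L^p}+\|Y_t\|_{L^p})\le C\Lambda$, the bounds \eqref{mod} hold, and $\sup_\ep\|X_s-x\|_{L^p}\to0$ as $s\downarrow0$. Under A3, \eqref{Wbound} holds, and $\sup_{s\le1}\bar P_sw(x)<\infty$ for $x\in\sD$.
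\end{lemma}

\begin{proof}
By \eqref{contr},
\[
|Y_t-\eta^0_{t/\ep}|\le|Y_0-\eta^0_0|+C\ep^{-1}\int_0^te^{-\delta(t-r)/\ep}|X_r|\,dr .
\]
Inserting this into the mild equation for $X$ and using Gronwall's inequality, we get the moment bound. The same proof works in $E$.

Consider the increment of $X$ over $[s,s+\tau]$. By \eqref{smooth}, the initial term contributes at most $\min(1,\tau/s)|x|$. The drift contributes at most $C\Lambda(\tau+\int_0^T\min(1,\tau/r)dr)\le C\Lambda\tau^{1/\alpha}$ in $L^p$. By \eqref{I3}, the noise contributes at most $C\tau^{1/\alpha}$. This gives \eqref{mod}. Since $e^{sA}x\to x$, it also gives the continuity at $0$.

Under A3, $\|v\|_W:=W(v)-1$ is a norm. For $t\le T$ it satisfies
\[
\|e^{tA}v\|_W\le\|v\|_W,\qquad\|e^{tA}v\|_W\le C(t+\ep^2)^{-1}\|v\|,\qquad\|v\|_W\le C|v|_{2+\kappa}.
\]
Applying these three bounds to the three terms of the mild equation gives \eqref{Wbound}.

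For $x\in\sD$, the argument for the increments gives $\|\bar X_r-\bar X_s\|_{L^p}\le C|r-s|^{1/\alpha}$ in $E$. Hence
\[
A\int_0^se^{(s-r)A}\bar B(\bar X_r)\,dr=\int_0^sAe^{(s-r)A}[\bar B(\bar X_r)-\bar B(\bar X_s)]\,dr+(e^{sA}-I)\bar B(\bar X_s)
\]
is bounded in $L^p$. Together with \eqref{I4}, this bounds $\bar P_sw(x)$.
\end{proof}

\begin{lemma}\label{Lred}
Assume A1--A3. The drift $b$ is regular, with bounds independent of $\ep$, and \eqref{R2} has a unique mild solution in $E$. Let $\|\phi\|_{C^4}\le1$ and $u_t=\tilde P_t\phi$, $t\le T$. Then $\|u_t\|_{C^4}\le C$, and $\partial_tu_t=\tilde\sL u_t$ on $\sD$. If $s\le2h$ and $\Pi$ is either $\ep AS$ or $I-e^{sA}$, then
\begin{gather}
|D^ku_t(x)(\Pi v_1,v_2,\dots,v_k)|\lesssim\omega(t)\|v_1\|\cdots\|v_k\|,\qquad1\le k\le4,\label{usm}\\
\|Du_{t+s}(x)-Du_t(x)\|\lesssim\omega(t)+\min(1,\ep W(x)).\label{utime}
\end{gather}
\end{lemma}

\begin{proof}
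\textbf{Step 1.} Since $\|hAe^{hA}\|\le C$ and $\int_0^h\|AUe^{rA}\|dr\le C\ell$, the map $x\mapsto Ux+h\sfv(x)$ is regular with uniform nonrandom bounds. In \eqref{c}, the factor $\ell^{-1}$ cancels the factor $\ell$ in the bounds on $D^k\Phi$. The derivatives of $\ep\mathcal I$ are $O(\ep\ell)$. So $b$ is regular, uniformly in $\ep$.

Next, $J_i(x,\sfy(x),z)=Sj_i(x,z,\sfy)$, where
\[
\|j_i\|\le C\ell\|z\|,\qquad\|D^k_xj_i\|\le C_k\ell\min(1,\|z\|)\quad(k\ge1).
\]
As $|e^{rA}Sv|_\kappa\le C(r+\ep)^{-\kappa/2}\|v\|$, the stochastic integrals in \eqref{R2} are defined in the Hilbert space $H^\kappa\subset E$. Existence and uniqueness follow by Picard iteration in $L^2$, after the finitely many large jumps are removed, and by interlacing.

\textbf{Step 2.} We prove a linear estimate, valid for any $\theta\in[0,1)$ in the definition of $\omega$. Suppose that
\[
\sfz_t=e^{tA}v+\int_0^te^{(t-s)A}a_s\,ds+\ep\sum_i\int_0^t\!\int e^{(t-s)A}S\,a^i_s(z,\sfy)\,\tilde{\mathcal N}_i(ds,dz,d\sfy),
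\]
where $\|a_s\|\le C(\|\sfz_s\|+\sigma_s)$ and $\|a^i_s\|\le C\ell\min(1,\|z\|)(\|\sfz_{s-}\|+\sigma_s)$ for some predictable $\sigma\ge0$. Fix $m\ge2$ and put $\mathsf N_t(\sfz)=\sup_{s\le t}\|\sfz_s\|_{L^m}/\omega(s)$. We claim that
\begin{equation}\label{lin}
\mathsf N_T(\sfz)\le C\big(\mathsf N_T(e^{\cdot A}v)+\mathsf N_T(\sigma)\big).
\end{equation}
By stopping, we may assume that the left side is finite. Choose $\theta_1<1$ larger than $\theta$, $\kappa/2$ and $1/2$. Then $\ep(r+\ep)^{-\kappa/2}\le C\ep^{1-\theta_1}(1+r/\ep)^{-\theta_1}$ for $r\le T$. For $n\ge2$, splitting the integral at $\tau/2$ shows that
\[
\int_0^\tau(1+\tau-s)^{-n\theta_1}(1+s)^{-n\theta}\,ds\le C(1+\tau)^{-n\theta}.
\]
By \eqref{I2}, the stochastic terms therefore have $L^m$ norm at most $C\ell\ep^{1-\theta_1}\omega(t)(\mathsf N_t(\sfz)+\mathsf N_t(\sigma))$. For small $\ep$, the part containing $\sfz$ can be absorbed into the left side. For the drift we use $\omega(s)/\omega(t)\le Cs^{-\theta}$, which is integrable. Gronwall's inequality gives \eqref{lin}.

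\textbf{Step 3.} We differentiate with respect to the initial value in the usual way (cf.\ \cite{MPR}). The difference of two solutions has the form considered in Step 2, with $\sigma=0$. The same is true of the first variation. A variation of higher order has this form with $v=0$, and with $\sigma$ a sum of products of lower variations. For the first order Taylor remainder of the solution or of a variation, $\sigma$ is of second order in the increment of the initial value.

We use \eqref{lin} with $\theta=0$, H\"older's inequality and induction. They show that, in each fixed $L^m$, the increments of $x\mapsto\tilde X_t$ have Fr\'echet derivatives up to order five, bounded uniformly in $\ep$. Hence $\|u_t\|_{C^4}\le C$.

Now let the first direction be $\Pi v_1$, and note that $\|e^{tA}\Pi\|\lesssim\ep/(t+\ep)\le\omega(t)$. Each product in $\sigma$ has exactly one factor containing this direction. By \eqref{lin} and induction, every variation containing it is $\lesssim\omega(t)$ in $L^m$, for unit vectors $v_i$. This proves \eqref{usm}.

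\textbf{Step 4.} For $\psi\in C^4_b(E)$ and $x\in\sD$, It\^o's formula gives $r^{-1}(\tilde P_r\psi-\psi)(x)\to\tilde\sL\psi(x)$ as $r\downarrow0$. Taking $\psi=u_t$ yields the Kolmogorov equation. Write \eqref{gen} as $\tilde\sL\psi=D\psi\,Ax+\mathscr K\psi$. Then
\[
u_{t+s}(x)=u_t(e^{sA}x)+\int_0^s\mathscr Ku_{t+s-r}(e^{rA}x)\,dr ,
\]
first for $x\in\sD$ and then, by continuity, for $x\in E$. The bounds of Step 1 give $\|D\mathscr Ku_t(x)\|\lesssim1+\|x\|$. Here we also use $\ep^{-1}\int\min(\|\ep z\|,\|\ep z\|^2)\nu_2(dz)\le C\ep^{\alpha-1}$. Differentiating the last display in $x$, we find
\[
\|Du_{t+s}(x)-Du_t(e^{sA}x)e^{sA}\|\lesssim\ep(1+\|x\|).
\]
Now \eqref{utime} follows from \eqref{usm}, \eqref{Wincr} and the boundedness of $Du$ and $D^2u$.
\end{proof}

\begin{lemma}\label{Lstrong}
Assume A1--A3, and let $x\in\sD$, $y\in E$. If $\tilde X_0$ equals $x$ or $x+\ep\Psi(x,y)$, then $\sup_{t\le T}(\EE|\tilde X_t-\check X_t|^p)^{1/p}\le C_{x,y}\,\ep^{1/2}$.
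\end{lemma}

\begin{proof}
Norms are taken in $H$. By \eqref{c}, \eqref{Philip} and \eqref{smooth},
\[
|\sfc(x')|\le C(1+|x'|),\qquad|\sfc(x')|\lesssim\ep(1+|x'|+|Ae^{hA}x'|)\lesssim\ep^{3/4}(1+|x'|_{3/2}).
\]
The mild equation, \eqref{smooth} and \eqref{I3} bound $\tilde X_t$ in $L^p(\Omega;H)$ and then in $L^p(\Omega;H^{3/2})$, uniformly in $\ep$ and $t\le T$. For the term with $J_2$ we use $|e^{rA}J_2|_{3/2}\le C(r+\ep)^{-3/4}|z|$ and $\ep^{\alpha-1}\int_0^T(r+\ep)^{-3\alpha/4}dr\le C$.

Consequently, the term with $\sfc$ in the mild form of \eqref{R2} is $\lesssim\ep^{3/4}$ in $L^p$. The term with $J_1$ is $\lesssim\ep$, by \eqref{I3}. As in \eqref{key},
\[
|J_2(x',\sfy(x'),z)-SG(x',z)|\le C\min(|z|,\zeta)+C\ell\,1_{\{|z|>1\}}\,\ep^{3/2}|x'|_{3/2},
\]
where $\zeta=1+\sup_{x'}|\sfy(x')-\EE\eta^{x'}|$ belongs to $L^{\alpha,\infty}$ by \eqref{eta}. By \eqref{I1}, replacing $J_2$ by $SG$ costs $O(\ep^{1/2})$. By \eqref{smooth} and \eqref{I3}, replacing $SG$ by $G$ costs $O(\ep)$. Thus $\tilde X$ satisfies the mild form of \eqref{R1} up to $O(\ep^{1/2})$ in $L^p$. Step 3 of the proof of Theorem \ref{T1} now gives the result.
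\end{proof}

\end{document}
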